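# Regressive Ramsey numbers without Ackermann's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that regressive Ramsey numbers for pairs eventually dominate every primitive recursive function. The colouring is read directly from the computation of the function to be dominated. The proof uses only the definition of primitive recursion and the fact that a binary tree of height $d$ has at most $2^d$ leaves.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A colouring assigns a number $c(x,y)\in\mathbb N$ to each pair $x<y$ in $\{1,\dots,N\}$. It is *regressive* if $c(x,y)<x$ for all such pairs. A set $H$ is *min-homogeneous* if $c(x,y)=c(x,z)$ whenever $x<y<z$ lie in $H$.

Let $\nu(k)$ be the least $N$ such that every regressive colouring of $\{1,\dots,N\}$ has a min-homogeneous set of size $k$. It exists by the usual pigeonhole and compactness argument, and it is nondecreasing in $k$.

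**Theorem 1** (Kanamori–McAloon). *For every primitive recursive $p:\mathbb N\to\mathbb N$, we have $\nu(k)>p(k)$ for all sufficiently large $k$.*

### Previous proofs

Kanamori and McAloon [2] proved Theorem 1 by model theory. Thumser [7] gave bounds for the Kanamori–McAloon functions in terms of fast-growing hierarchies.

An elementary proof of Theorem 1 is the main result of Kojman and Shelah [5]. They define a slowed-down Ackermann hierarchy and colour each pair by a code for a level and a distance. They then compare their hierarchy with the usual one. Kojman and Omri [4], and Kojman, Lee, Omri and Weiermann [3], extended this method to colourings with fewer colours.

The simplest earlier proof I know is Caicedo's [1], which its abstract describes as the simplest known. Caicedo studies the Ramsey number for intervals with an arbitrary left endpoint, and also obtains Ackermannian upper bounds. In outline, and from memory, his lower bound glues colourings of adjacent intervals so as to follow Ackermann's double recursion.

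The proofs in [1] and [5] both have two stages. They first construct colourings that keep up with Ackermann's hierarchy. They then rely on the *majorization theorem*, which says that every primitive recursive function is eventually dominated by some level of that hierarchy.

### What is new

The contribution is the proof in Section 2, which makes two simplifications.

1. **The colouring is a one-sentence rule.** Earlier constructions spend effort keeping the colours of different levels apart. We use the same colours at every level. A min-homogeneous set then spans a binary tree, and this is enough. No coding, shifting or gluing of colourings is needed.

2. **The second stage disappears.** The tree we colour is the computation of the given function. We need no fast-growing hierarchy, no auxiliary Ramsey function and no majorization theorem.

The colouring is a relative of the distance coordinate in [5], with the level coordinate discarded. Evaluating recursions as loops, and bounding values by input plus running time, are classical ideas; see Meyer and Ritchie [6].

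Section 2 is the entire proof and quotes no result. Section 3 contains optional complements.

## 2. The proof

The height of a rooted tree is the largest number of edges on a path from the root to a leaf.

**Lemma.** *Let the leaves of a rooted tree of height at most $d$ be the positive integers $s,s+1,\dots,N$. Suppose that, for each leaf $x$, every ancestor of $x$ has at most $x$ children. Then $\nu(s+2^d)>N$.*

*Proof.* Number the children of each node $0,1,2,\dots$. For leaves $x<y$, go to the node where the paths from the root to $x$ and to $y$ part, and put

$$c(x,y)=\text{the number of the child that leads to }y.$$

This node is an ancestor of $x$, so $c(x,y)<x$.

If $x<y<z$ lie below three different children of one node, then $c(x,y)\ne c(x,z)$. So the paths to a min-homogeneous set of leaves use at most two children of each node, and the set has at most $2^d$ elements.

Give colour $0$ to all pairs with $x<s$. This yields a regressive colouring of $\{1,\dots,N\}$ whose min-homogeneous sets have at most $s-1+2^d$ elements. ∎

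**Proof of Theorem 1.** Fix a primitive recursive definition of $f(n)=p(2n)+p(2n+1)$. Evaluate $f(n)$ from this definition, and record the function calls as a tree:

- A call to a zero, successor or projection function is a leaf.
- A call to a composition $g(h_1,\dots,h_r)$ has $r+1$ children: the calls to $h_1,\dots,h_r$, and then to $g$.
- A call $F(t,\bar u)$, where $F(0,\bar u)=g(\bar u)$ and $F(j+1,\bar u)=h(j,F(j,\bar u),\bar u)$, is run as a loop. It has $t+1$ children: one call to $g$, and then one call to $h$ for each $j<t$.

Choose $d\ge1$ that bounds the nesting depth of the definition and every number $r+1$ occurring in it. Then $d$ is independent of $n$, and the tree has height at most $d$. Put $s=n+d$, and label the leaves $s,s+1,\dots,N$ in order of execution.

Consider the largest number seen so far as an argument or a returned value. It starts at $n<s$. It can grow only when a successor leaf returns, and then by at most $1$. Therefore

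$$\text{every number seen before leaf }x\text{ returns is less than }x,\qquad\text{and}\qquad f(n)\le N.$$

In particular, a loop $F(t,\bar u)$ that is an ancestor of leaf $x$ has $t+1\le x$ children. A composition has at most $d\le x$ children. So the Lemma applies, and

$$f(n)<\nu(n+d+2^d)\qquad\text{for all }n.$$

For $k\ge 2(d+2^d)$, take $n=\lfloor k/2\rfloor$. Then $p(k)\le f(n)<\nu(n+d+2^d)\le\nu(k)$. ∎

## 3. Complements

### 3.1 If the majorization theorem is taken as known

A reader willing to quote the majorization theorem, as [5] does, can replace the computation tree by the following few lines.

Write $F^{(j)}$ for the $j$-th iterate of $F$. For $n\ge1$, let $A_0(n)=n+1$ and $A_{i+1}(n)=A_i^{(n)}(n)$. The interval $[n,A_{i+1}(n))$ splits into the $n$ intervals $[m,A_i(m))$, where $m=A_i^{(j)}(n)$ and $0\le j<n$. Splitting $[n,A_i(n))$ repeatedly gives a tree of height $i$ whose leaves are its points. An internal node with least point $m$ has $m$ children, so the Lemma gives

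$$\nu(n+2^i)\ge A_i(n).\tag{1}$$

Theorem 1 follows on choosing $i$ with $A_i(n)>p(2n)+p(2n+1)$ for all large $n$.

### 3.2 Fewer colours

The same colouring gives the Ackermannian side of the threshold found in [3, 4]. The proof in [4] requires a family of further hierarchies and a series of comparisons between them. Here it suffices to subdivide the nodes of the tree.

Let $\beta:\mathbb N\to\mathbb N\setminus\{0\}$ be nondecreasing. Define $\nu_\beta$ like $\nu$, but allow only colourings with $c(x,y)<x^{1/\beta(x)}$.

**Theorem 2.** *Suppose that, for every primitive recursive $h$, we have $\beta(h(t))\le t$ for all large $t$. Then $\nu_\beta$ eventually dominates every primitive recursive function.*

The hypothesis holds for constant $\beta$ and for the inverse of Ackermann's function.

*Proof.* Take $p$, $f$, $d$ and the computation tree of $f(n)$ as in Section 2, with $n$ large. Put $t=\lceil\log_2\log_2 n\rceil$. The function $h(u)=\max\{f(m):m\le 2^{2^u}\}$ is primitive recursive, and $f(n)\le h(t)$. Hence $\beta(x)\le t$ for all $x\le f(n)$.

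Replace each node that has $q\ge1$ children by a tree of height at most $t$ whose leaves are those children and whose nodes have at most $\lceil q^{1/t}\rceil$ children each. The whole tree now has height at most $td$. For $x<y\le f(n)$, the colouring of the Lemma satisfies

$$c(x,y)\le\lceil x^{1/t}\rceil-1<x^{1/t}\le x^{1/\beta(x)}.$$

Its min-homogeneous sets have fewer than $n+d+2^{td}$ elements. Since $2^{td}\le(2\log_2 n)^d$, this number is at most $2n$ for large $n$. Thus $\nu_\beta(2n)>f(n)=p(2n)+p(2n+1)$ for large $n$, and the theorem follows because $\nu_\beta$ is nondecreasing. ∎

### 3.3 A better numerical bound

Reusing colours costs the term $2^i$ in (1). This is irrelevant to Theorem 1, but it makes (1) numerically weaker than the bounds in [1, 5]. A bound with linear dependence on the level, of the kind obtained by Caicedo, can also be read directly from a computation.

Let $P_0(n)=n+1$ and $P_{a+1}(n)=P_a^{(n+1)}(1)$. This is the Ackermann–Péter function.

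**Proposition 3.** *For all $k\ge1$, we have $\nu(k+2)\ge P_k(1)$.*

*Proof.* Let $w_1$ be the one-letter word $k$. As long as $w_x$ has a nonzero letter, write $w_x=u\,(a+1)\,0^j$ and put $w_{x+1}=u\,a^{j+2}$, where exponents denote repetition of a letter. Each $w_x$ is a nonincreasing word of length $x$ over $\{0,\dots,k\}$.

Give a word $a_1\dots a_x$ the value $P_{a_1}(\cdots P_{a_x}(1)\cdots)$. Each step preserves the value, because $P_{a+1}(j+1)=P_a^{(j+2)}(1)$. The process can stop only at a word $0^N$, which has value $N+1$. So $w_x$ is defined for all $1\le x<P_k(1)$.

The words decrease lexicographically: for $x<y$, the words $w_x$ and $w_y$ first differ at a position where $w_x$ has the larger letter. Call this letter $\ell(x,y)\in\{1,\dots,k\}$. Let $c(x,y)$ be the length of their longest common prefix, so that $c(x,y)<x$.

Suppose that $x<y<z$ and $c(x,y)=c(x,z)=r$. Then $c(y,z)\ge r$. Since $w_y$ is nonincreasing, $\ell(y,z)$ is at most the $(r+1)$-st letter of $w_y$, which is less than $\ell(x,y)$. So $\ell$ strictly decreases along the consecutive pairs of a min-homogeneous set, and such a set has at most $k+1$ elements. ∎
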